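# A short proof of the bundle theorem for Lichnerowicz-sharp graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Liu and Zhou proved that a graph attaining equality in the Bakry–Émery Lichnerowicz estimate becomes a graph bundle after a canonical set of edges is removed. Their proof first determines the structure of the fibres. We give a self-contained proof in three short lemmas that needs no such analysis. The key point is that, for a first eigenfunction $f$, the adjacency matrix with edge weights $(f(x)-f(y))^2$ commutes with the Laplacian. We then use the bundle theorem to obtain a shorter proof of the description of the fibres.

## 1. Introduction

Let $G$ be a finite, connected, simple graph with vertex set $V$. Its Laplacian is $Lh(x)=\sum_{y\sim x}(h(y)-h(x))$, and $\lambda_1(G)$ is the smallest positive eigenvalue of $-L$. The Bakry–Émery forms are
$$2\Gamma(g,h)=L(gh)-gLh-hLg,\qquad 2\Gamma_2(g,h)=L\Gamma(g,h)-\Gamma(g,Lh)-\Gamma(h,Lg).$$
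Write $\Gamma(h)=\Gamma(h,h)$ and $\Gamma_2(h)=\Gamma_2(h,h)$. The graph satisfies $\mathrm{CD}(K,\infty)$ if $\Gamma_2(h)\ge K\Gamma(h)$ pointwise for all $h$. It is *Lichnerowicz-sharp* if it satisfies $\mathrm{CD}(K,\infty)$ with $K=\lambda_1(G)$.

Throughout, $G$ is Lichnerowicz-sharp and $\mathcal E=\ker(L+KI)$. An edge $xy$ is *visible* if $h(x)\ne h(y)$ for some $h\in\mathcal E$, and *collapsed* otherwise. Define three graphs.

- $G_{\rm vis}$ is the spanning subgraph formed by the visible edges.
- $G'$ has the components of $G_{\rm vis}$ as vertices. Two distinct components are adjacent if an edge of $G$ joins them.
- $\hat G$ is obtained from $G$ by deleting the collapsed edges whose ends lie in the same component of $G_{\rm vis}$.

An *$H$-bundle over a graph $B$* is specified by automorphisms $\alpha_{bc}=\alpha_{cb}^{-1}$ of $H$, one for each oriented edge of $B$. It has vertex set $V(B)\times V(H)$. Its edges are $(b,u)\sim(b,w)$ for $u\sim w$ in $H$, and $(b,u)\sim(c,\alpha_{bc}u)$ for $b\sim c$ in $B$. A *section* is a graph homomorphism from $B$ to the bundle that is a right inverse of the projection.

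We reprove the main theorem of Ding, Liu and Zhou [2, Theorem 1.7].

**Theorem A.** *Let $G$ be Lichnerowicz-sharp and let $H$ be a component of $G_{\rm vis}$. Then $K=2$, and $\hat G$ is an $H$-bundle over $G'$ that admits a section. If $G'$ has more than one vertex, then it satisfies $\mathrm{CD}(2,\infty)$ and $\lambda_1(G')>2$.*

### Previous work

Liu, Münch and Peyerimhoff [4] showed that $G$ is a hypercube if $\dim\mathcal E$ is at least the maximum degree. Ding, Liu and Zhou [1] showed that sharpness forces $K=2$ and that regular sharp graphs are hypercube bundles. They proved Theorem A in [2], and to my knowledge theirs is the only previous proof.

That proof uses the facts that each component of $G_{\rm vis}$ is regular, say of degree $D$, and has $2^D$ vertices. Establishing these facts takes most of the work. It involves moment tensors of orders two, three and four (§4.1), a uniqueness theorem for maxima (§4.2), an analysis of the curvature matrix and an orthogonal decomposition of the spectral embedding (§5), and an induction over distance layers (§6.1).

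### What is new

The theorems are due to Ding, Liu and Zhou. The contribution here is a simpler proof.

1. **Theorem A does not need the structure of the fibres.** We replace the adjacency matrix of $G_{\rm vis}$ by a weighted matrix that commutes with $L$. Its row sums are automatically constant, and this takes the place of regularity. All of §4.1, §5 and §6.1 of [2] drops out of the proof.
2. **Uniqueness of maxima needs only one extremal argument.** We keep the climbing step of [2, Lemma 4.5], but apply it to a highest counterexample, as in the usual proof of Newman's lemma [5, 3]. This replaces the chain of path-rerouting arguments in [2, §4.2].
3. **The bundle theorem then simplifies the study of the fibres.** We construct one eigenfunction that changes by exactly $1$ along every visible edge, and read the layer structure from it.

Section 2 is the complete proof of Theorem A and quotes no result from the literature. Section 3, on the fibres, is not needed for Theorem A.

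## 2. Proof of Theorem A

Fix any nonzero $f\in\mathcal E$, and call $f(x)$ the *height* of $x$. Let $G_f$ be the spanning subgraph formed by the edges whose ends have different heights. Define the matrix $W=W_f$ by
$$W_{xy}=L_{xy}\,(f(x)-f(y))^2 .$$
Its entries are positive on the edges of $G_f$ and zero elsewhere. Unless stated otherwise, adjacency refers to $G$.

**Lemma 1.** *We have $K=2$, and for all $x\ne y$,*
$$\sum_{z\in V}L_{xz}L_{zy}\,\bigl(f(x)+f(y)-2f(z)\bigr)=0.\tag{1}$$
*Moreover $LW=WL$, and all rows of $W$ have the same sum $\gamma=\gamma_f>0$.*

*Proof.* At each vertex, the symmetric bilinear form $Q=2\Gamma_2-2K\Gamma$ is positive semidefinite. Since $Lf=-Kf$,
$$Q(f,\psi)=L\Gamma(f,\psi)-\Gamma(f,L\psi)-K\Gamma(f,\psi).$$
In particular $Q(f,f)=L\Gamma(f)$. This function is nonnegative and has sum zero, so it vanishes. By Cauchy–Schwarz, $Q(f,\psi)=0$ for all $\psi$.

Let $F$ be multiplication by $f$. The operator $\psi\mapsto2\Gamma(f,\psi)$ is $R=[L,F]+KF$, and we have just shown that $[L,R]=KR$. This simplifies to
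$$L^2F-2LFL+FL^2=K^2F .$$
The off-diagonal entries give (1). The diagonal entries give $-2Lf=K^2f$, so $K=2$.

Next,
$$(LW-WL)_{xy}=\sum_zL_{xz}L_{zy}\bigl[(f(y)-f(z))^2-(f(x)-f(z))^2\bigr].$$
This is $f(y)-f(x)$ times the sum in (1), so it vanishes for all $x,y$. Finally, $LW\mathbf 1=WL\mathbf 1=0$, so $W\mathbf 1$ is constant. It is positive because $f$ is not constant. ∎

The vanishing of $Q(f,\cdot)$ and the nonadjacent case of (1) go back to [4]. The adjacent case is [2, Lemma 3.3].

If $x\ne y$ are nonadjacent or have the same height, the terms $z=x$ and $z=y$ in (1) vanish. We obtain the *midpoint rule*
$$\sum_{z\sim x,\ z\sim y}\bigl(2f(z)-f(x)-f(y)\bigr)=0.\tag{2}$$
In particular:

> (◇) Two distinct vertices of the same height that have a common lower neighbour also have a common higher neighbour.

A *peak* is a vertex with no higher neighbour.

**Lemma 2.** *Each component of $G_f$ contains exactly one peak. This peak is therefore the unique highest vertex of the component.*

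*Proof.* Every vertex reaches some peak by a strictly ascending path, possibly of length zero. If $x$ reaches only one peak, call that peak $\pi(x)$. When $\pi$ is defined at both ends of an edge of $G_f$, it takes the same value at both. So it suffices to show that $\pi$ is defined everywhere.

Suppose not, and let $b$ be a highest vertex that reaches two peaks. Then $\pi$ is defined at all vertices higher than $b$. Call $(x,y)$ a *split pair* if
$$f(x)>f(y)>f(b)\quad\text{and}\quad\pi(x)\ne\pi(y).$$
The vertices of a split pair are nonadjacent. Each common neighbour $z$ is either *high*, meaning $f(z)=f(x)$, or *low*, meaning $f(z)\le f(y)$. Indeed, any other $z$ would give $\pi(x)=\pi(z)=\pi(y)$.

Put $\delta=f(x)-f(y)$. In (2), a high neighbour contributes $\delta$. A low neighbour contributes at most $-\delta$, and strictly less if it is lower than $y$. Hence:

> (∗) If a split pair has two low common neighbours, or one that is lower than both its vertices, then it has at least two high common neighbours.

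The vertex $b$ has two higher neighbours with different values of $\pi$. They have no common higher neighbour, so by (◇) their heights differ. They therefore form a split pair, and by (∗) this pair has two high common neighbours.

Among all split pairs $(x,y)$ with two high common neighbours $c\neq c'$, choose one with $f(x)$ maximal. The vertices $c,c'$ have the common lower neighbour $y$, so by (◇) they have a common higher neighbour $x'$. Then
$$f(x')>f(x),\qquad \pi(x')=\pi(c)=\pi(y)\ne\pi(x).$$
Thus $(x',x)$ is a split pair with the two low common neighbours $c,c'$. By (∗) it has two high ones, contradicting the maximality of $f(x)$. ∎

**Lemma 3.** *Let $C\ne C'$ be components of $G_f$ joined by an edge of $G$. Then the edges between them form a perfect matching. This matching is a height-preserving isomorphism $\sigma_{CC'}:C\to C'$, and it sends peak to peak.*

*Proof.* Let $M$ be the $(C,C')$ block of $L$, that is, the $0$–$1$ matrix of edges from $C$ to $C'$. The matrix $W$ is block diagonal, with one block $W_C$ for each component $C$. So $WL=LW$ gives
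$$W_CM=MW_{C'}.\tag{3}$$
The function $m=M\mathbf 1$ counts the neighbours in $C'$ of each vertex of $C$. By (3) and Lemma 1, $W_Cm=\gamma m$. Thus $m(x)$ is an average, with positive weights, of the values of $m$ at the $G_f$-neighbours of $x$. Since $C$ is connected, the maximum principle shows that $m$ is constant. As $M\neq0$, we have $m\ge1$. The same holds with $C$ and $C'$ exchanged.

Edges between different components preserve height, so $f$ takes the same set of values on $C$ as on $C'$. By Lemma 2, the only possible neighbour in $C'$ of the peak of $C$ is then the peak of $C'$. Hence $m=1$, and by symmetry $M$ is a permutation matrix. Now (3) reads $W_C=MW_{C'}M^{\mathsf T}$, so the matching is an isomorphism. ∎

**Proof of Theorem A.** The real vector space $\mathcal E$ is not a finite union of proper subspaces. So we can choose a nonzero $f\in\mathcal E$ that separates the ends of every visible edge. Then $G_f=G_{\rm vis}$.

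Since $G'$ is connected, Lemma 3 provides an isomorphism $\tau_C:H\to C$ for every component $C$. The edges of $\hat G$ are exactly the edges of the components and of the matchings. Hence $(C,u)\mapsto\tau_C(u)$ identifies $\hat G$ with the $H$-bundle over $G'$ given by
$$\alpha_{CC'}=\tau_{C'}^{-1}\sigma_{CC'}\tau_C.$$
Sending each component to its peak is a section.

For a function $\varphi$ on $G'$, let $\tilde\varphi$ be its lift to $V$. Each vertex has exactly one neighbour in each adjacent component, so $L\tilde\varphi$ is the lift of $L_{G'}\varphi$. Lifting also preserves products, so it commutes with $\Gamma$ and $\Gamma_2$. Therefore $G'$ satisfies $\mathrm{CD}(2,\infty)$.

Eigenfunctions lift to eigenfunctions, so $\lambda_1(G')\ge2$ if $G'$ has more than one vertex. If $L_{G'}\varphi=-2\varphi$, then $\tilde\varphi\in\mathcal E$, so $\tilde\varphi$ is constant along collapsed edges. Being a lift, it is also constant along visible edges. It is therefore constant, and hence zero. Thus $\lambda_1(G')>2$. ∎

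## 3. The fibres

We now recover the other structure theorems of [2], namely Theorems 1.5, 1.6 and 1.8 there.

**Theorem B.** *Each component $H$ of $G_{\rm vis}$ has a vertex $p$ with the following properties. Put $D=\deg_H p$, and let $S_k$ be the sphere of radius $k$ about $p$ in $H$.*

1. *The sets $S_0,\dots,S_D$ partition $V(H)$, and $|S_k|=\binom Dk$. In particular $|V(H)|=2^D$.*
2. *In $H$, each vertex of $S_k$ has $k$ neighbours in $S_{k-1}$ (its parents), $D-k$ in $S_{k+1}$ (its children), and none in $S_k$.*
3. *Two distinct vertices of $S_k$ have equally many common parents and common children, and this number is $0$ or $1$.*

*Any graph with these properties is adjacency- and Laplacian-cospectral with the $D$-cube.*

Fix $f\in\mathcal E$ with $G_f=G_{\rm vis}$, and let $p$ be the peak of $H$. Let $X$ be the set of neighbours of $p$ in $V(H)$. They are all lower than $p$, so $|X|=D$. Also $D\geq1$, since $\gamma_f>0$. Put $Y=V(H)\setminus(X\cup\{p\})$.

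By Lemma 3, all vertices of $H$ have equally many neighbours outside $H$, and no two have a common neighbour outside $H$.

Let $\Phi(u)\in\mathcal E^*$ be evaluation at $u$, and put
$$v_u=\Phi(p)-\Phi(u),\qquad a_u=v_u(f)=f(p)-f(u).$$
The *steps at $u$* are the nonzero vectors $\Phi(u)-\Phi(w)$ with $w\sim u$, counted with multiplicity. The steps at $p$ are thus $(v_y)_{y\in X}$.

The next lemma uses the counting idea of [2, §5]. It is shorter here because the edges leaving $H$ are already understood.

**Lemma 4.** *For $x\in X$, the steps at $x$ are $-v_x$ and $(v_y)_{y\in X\setminus\{x\}}$.*

*Proof.* **Degrees.** Let $r_x$ be the number of neighbours of $x\in X$ in $Y$. Identity (1) for the pair $p,x$ reads
$$(\deg x-\deg p)\,a_x=\sum_{y\in X,\ y\sim x}(2a_y-a_x).$$
Since $\deg x-\deg p=r_x+1-D+|\{y\in X:y\sim x\}|$, this becomes
$$r_x+1-D=2\sum_{y\in X,\ y\sim x}\Bigl(\frac{a_y}{a_x}-1\Bigr).\tag{4}$$

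Define $\psi$ to be $0$ at all peaks, $1$ at their $G_{\rm vis}$-neighbours, and $2$ elsewhere. The matchings preserve $\psi$. So $2\Gamma(\psi)=L\psi=D$ at every peak, while $2\Gamma(\psi)(x)=r_x+1$ and $L\psi(x)=r_x-1$ for $x\in X$. The curvature condition at $p$ gives
$$0\le4\Gamma_2(\psi)(p)-8\Gamma(\psi)(p)=\sum_{x\in X}\bigl[(r_x+1-D)-2(r_x-1-D)-4\bigr]=-\sum_{x\in X}(r_x+1-D).$$
By (4), the right side equals $-2\sum (a_x-a_y)^2/(a_xa_y)$, summed over the edges $xy$ inside $X$. All these edges are therefore collapsed, and (4) gives $r_x=D-1$.

**Pairs.** For $q\in Y$, let $N(q)$ be its set of neighbours in $X$. For distinct $x,y\in X$, let $n_{xy}$ count the $q\in Y$ with $x,y\in N(q)$. The midpoint rule applies to the pairs $p,q$ and $x,y$ for every function in $\mathcal E$. It gives
$$\sum_{z\in N(q)}(v_q-2v_z)=0,\tag{5}$$
$$2\sum_{q:\ x,y\in N(q)}(v_q-v_x-v_y)=(1-n_{xy})(v_x+v_y).\tag{6}$$
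For (6), note that common neighbours of $x,y$ inside $X$ contribute zero.

Since $a_x+a_y>0$, equation (6) forces $n_{xy}\ge1$. Sum (6) over all unordered pairs. On the left, each $q$ contributes $|N(q)|-1$ times the sum in (5), which is zero. Evaluating at $f$ gives $\sum(1-n_{xy})(a_x+a_y)=0$. Hence every $n_{xy}=1$, and (6) becomes
$$v_q=v_x+v_y\qquad\text{for distinct }x,y\in N(q).\tag{7}$$

**Steps.** Fix $x\in X$. The edge $xp$ gives the step $-v_x$, and all other visible edges at $x$ lead to $Y$. It remains to compare the lists
$$(v_q-v_x:\ q\in Y,\ q\sim x)\qquad\text{and}\qquad(v_y:\ y\in X\setminus\{x\}).$$
Both have $D-1$ terms. Pair $q$ with $y$ whenever $N(q)=\{x,y\}$. The paired terms are equal by (7).

All unpaired terms in either list equal $v_x$. Indeed, if $N(q)=\{x\}$, then $v_q=2v_x$ by (5). If $x\in N(q)$ and $|N(q)|\ge3$, then (7) gives $v_y=v_x$ for all $y\in N(q)$, and again $v_q=2v_x$. So the lists agree up to order. ∎

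**Proposition 5.** *There is $g\in\mathcal E$ that has a peak at $p$ and satisfies $|g(u)-g(w)|=1$ on every visible edge $uw$.*

*Proof.* Write $h_{uw}=h(u)-h(w)$. For nonzero $\varphi\in\mathcal E$, the operator $T_\varphi=\frac12(\gamma_\varphi I-W_\varphi)$ commutes with $L$, so it preserves $\mathcal E$. Explicitly,
$$T_\varphi h(u)=\tfrac12\sum_{w\sim u}\varphi_{uw}^2\,h_{uw}.$$
By Lemma 4,
$$(T_\varphi h)_{px}=\varphi_{px}^2\,h_{px}\qquad(h\in\mathcal E,\ x\in X).\tag{8}$$
Choose a polynomial $P$ with $P(a_x^2)=1/a_x$ for all $x\in X$, and set $g=P(T_f)f$. By (8), $g_{px}=1$ for all $x\in X$. The other edges at $p$ are collapsed, so $p$ is a peak of $g$.

For $h\in\mathcal E$, equation (8) shows that $T_gh-h$ is constant along every edge at $p$. By Lemma 1, a nonzero element of $\mathcal E$ changes along some edge at every vertex. Hence $T_gh=h=-\frac12Lh$, that is,
$$\sum_{w\sim u}(1-g_{uw}^2)\,h_{uw}=0\qquad(u\in V,\ h\in\mathcal E).\tag{9}$$

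Call an edge $uw$ *bad* if $g_{uw}\notin\{-1,0,1\}$. Suppose that bad edges exist, and let $u$ maximize $g$ among their ends. There is no bad edge at $p$. By Lemmas 2 and 3 applied to $g$, there is then none at any peak of $g$. So $u$ has a neighbour $x$ with $g(x)>g(u)$.

No edge at $x$ is bad. Thus $g(x)=g(u)+1$, and every neighbour $z$ of $x$ has $g(z)\ge g(u)$. If $uw$ is bad, then $g(w)<g(u)$, so $w$ is at distance two from $x$. The midpoint rule gives $g(x)+g(w)\ge2g(u)$, and therefore $0<g_{uw}<1$. Now take $h=g$ in (9). Bad edges at $u$ contribute positive terms and all other edges contribute zero, a contradiction.

So there are no bad edges. Take $h=f$ in (9), multiply by $f(u)$, and sum over $u$:
$$\sum_{uw\in E(G)}(1-g_{uw}^2)\,f_{uw}^2=0 .$$
Every term is nonnegative, so $g_{uw}^2=1$ on every visible edge. ∎

**Proof of Theorem B.** The matrix $W_g$ is the adjacency matrix of $G_{\rm vis}$, so $H$ is $D$-regular by Lemma 1. The function $g$ changes by $\pm1$ along each edge of $H$, and by Lemma 2 its only peak in $H$ is $p$. Hence $g(p)-g$ is the distance from $p$ in $H$, and no edge of $H$ lies inside a sphere.

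At $u\in S_k$, the number of children minus the number of parents is
$$-Lg(u)=2g(u)=2g(p)-2k.$$
Taking $k=0$ shows that $2g(p)=D$. The two numbers add up to $D$, which proves part 2. Part 1 follows from $(D-k)|S_k|=(k+1)|S_{k+1}|$.

By the midpoint rule for $g$, two distinct vertices of $S_k$ have equally many common parents and common children. Suppose that some pair has two common parents, with $k$ minimal. Those parents have two common children, and so they have two common parents themselves. This contradicts minimality and proves part 3.

For the spectrum we repeat the short argument of [2, §7.1]. Let $U$ send the indicator of each vertex to the indicator of its set of children, and let $Z$ be multiplication by $D-2k$ on $S_k$. Parts 2 and 3 give $[U^{\mathsf T},U]=Z$ and $[Z,U]=-2U$. With $A=U+U^{\mathsf T}$ and $J=\frac12(U^{\mathsf T}-U)$, we get $[J,A]=Z$ and $[J,Z]=-A$. Therefore
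$$e^{tJ}Ae^{-tJ}=A\cos t+Z\sin t .$$
So the adjacency matrix $A$ is similar to $Z$, which has the adjacency spectrum of the $D$-cube. The Laplacian statement follows by regularity. ∎

The last consequence uses, as in [2], the diameter rigidity theorem [4, Proposition 1.3 and Theorem 1.4]. It states that a connected graph of maximum degree $D$ satisfying $\mathrm{CD}(2,\infty)$ has diameter at most $D$, with equality only for the $D$-cube.

**Corollary C.** *If $\deg_G$ is constant on each component of $G_{\rm vis}$, then $G$ is a hypercube bundle over $G'$.*

*Proof.* By Lemma 3 and Theorem B, the number of collapsed edges joining a vertex to its own component is constant on that component. It is zero at the peak, so $G=\hat G$.

We check that $H$ satisfies $\mathrm{CD}(2,\infty)$. Let $x\in V(H)$, and let $\psi$ be a function on $H$, normalized so that $\psi(x)=0$. For each component $C$ adjacent to $H$ and each $H$-neighbour $y$ of $x$, set $\psi(\sigma_{HC}y)=\psi(y)$. Set $\psi=0$ at all other vertices outside $H$.

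At $x$ and its $H$-neighbours, $L\psi$ and $\Gamma(\psi)$ are the same in $G$ as in $H$. Any other neighbour of $x$ has the form $x'=\sigma_{HC}x$. The function $\psi$ vanishes at $x'$ and at all neighbours of $x'$ outside $C$, because these vertices have height $f(x)$ and only $x$ among them lies in $H$. Thus $\psi(x')=\psi(x)$ and $\Gamma(\psi)(x')=\Gamma(\psi)(x)$. It follows that $\Gamma_2(\psi)(x)$ is the same in $G$ as in $H$.

So $H$ satisfies $\mathrm{CD}(2,\infty)$. By Theorem B it is $D$-regular with diameter at least $D$, and hence it is the $D$-cube. Theorem A completes the proof. ∎
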